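\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{property}{Property}

\title{Online Square-into-Square Packing with Density $4/9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Moon and Moser from 1967, squares of total area at most $1/2$
always fit into the unit square. It is not known whether this remains true when
the squares arrive one at a time and must be placed immediately. Fekete and
Hoffmann guaranteed an area of $11/32$ in this online setting, and Brubach raised
the guarantee to $2/5$. We prove a lower bound of $4/9$, which reduces the gap to
the upper bound from $1/10$ to $1/18$. The algorithm combines columns of
adaptive width with a shrinking reserve for large squares.

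For a square container that may grow with the input, we give a simple greedy rule
that maintains a density of $1/5$. This lowers the best known competitive factor
for the edge length from $\sqrt6=2.44\ldots$ to $\sqrt5=2.23\ldots$.
\end{abstract}

\section{Introduction}
Deciding whether given objects fit into a container is hard even for very simple
shapes; for squares in a square, NP-hardness was shown by Leung et
al.~\cite{leung}. It is therefore useful to have sufficient conditions that
depend only on the total area. Moon and Moser~\cite{moonmoser} found the best
such condition for the unit square. An area of at most $1/2$ is always packable,
while two squares with sides slightly above $1/2$ are not.

Their algorithm starts by sorting the squares. An \emph{online} algorithm has no
such option, because it must fix the position of each square before it sees the
next one. This leads to the following question: \emph{Up to which total area
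$\delta$ can every sequence of squares be packed online into the unit square?}
The number $\delta$ is called the online critical density. No upper bound below
$1/2$ is known. Fekete and Hoffmann~\cite{fh} proved $\delta\ge 11/32$, and
Brubach~\cite{brubach} proved $\delta\ge2/5$, which is the best previous bound we
are aware of; see also the recent account in~\cite{ghk}.

Fekete and Hoffmann also introduced a second version of the problem, in which
the total area is not bounded in advance. All squares must be placed, and the
container is the smallest axis-parallel square that encloses them. The aim is to
keep its density high at all times.

\subsection{Our Results}
Our main result is that every sequence of squares with total area at most $4/9$
can be packed online into the unit square (Theorem~\ref{thm:main}). The algorithm
is deterministic and uses axis-parallel placements, and the proof can be checked
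by hand. We do not settle whether $\delta=1/2$.

For the growing container, we show that a density of $1/5$ can be maintained
(Theorem~\ref{thm:dynamic}). The resulting competitive factors are $5$ for the
area and $\sqrt5$ for the edge length. The best previous factors were $6$ and
$\sqrt6$~\cite{ab}.

\subsection{Related Work}
\paragraph{Offline Packing of Squares.}
The bound of Moon and Moser~\cite{moonmoser} comes from packing the sorted squares
into shelves. Meir and Moser~\cite{meirmoser} gave a criterion that also takes the
largest side into account, and extended it to higher dimensions.

\paragraph{Online Packing of Squares into a Square.}
Januszewski and Lassak~\cite{jl} proved $\delta\ge5/16$, and showed that the online
and offline thresholds for cubes agree in dimensions five and higher. Han, Iwama
and Zhang~\cite{hiz} obtained $1/3$. Both planar bounds rely on recursive
subdivision into bricks.

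Fekete and Hoffmann~\cite{fh} reached $11/32$ with four main shelves of height
$1/4$ that contain vertical subshelves, while bigger squares are packed along the
ceiling. Brubach refined this approach, first to $3/8$~\cite{brubachpre} and then
to $2/5$~\cite{brubach}. We keep the four main shelves and the use of the ceiling.
We also use two ideas found in~\cite{brubachpre}: a subshelf for a suitably narrow
size class can be packed as if it were a single square, and the corner kept free
for a large square may shrink as area is used up.

\paragraph{Strip Packing.}
Next Fit and First Fit shelf algorithms for online strip packing are due to Baker
and Schwarz~\cite{bs}. Our rule for the growing container is a diagonal relative
of the bottom-left rule of Baker, Coffman and Rivest~\cite{bcr}. Charging enclosed
waste to the packed squares is also the method of Fekete, Kamphans and
Schweer~\cite{fks} for packing squares under gravity.

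\paragraph{Growing Containers.}
Fekete and Hoffmann~\cite{fh} gave a brick algorithm with density $1/8$, and an
upper bound of $3/7$ on the achievable density. Abrahamsen and Beretta~\cite{ab}
showed that the competitive factor of this algorithm for the area of the container
is exactly $6$.

\section{Packing into a Fixed Container}
A shelf algorithm easily covers half of a full shelf. Its losses come from
subshelves that are opened but never filled, from the ends of the main shelves,
and from space that is held back for large squares. We reduce these losses as
follows.
\begin{itemize}
\item Large squares are packed without regard to the others. We bound the region
they can reach in terms of their total area, and release space from this region
as other squares arrive.
\item Squares whose sides differ by a factor of up to ten share \emph{columns}.
The width of a column is determined by its contents. The losses of consecutive
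columns telescope, so their sum is bounded by a small constant.
\item Fixed size classes are used only for tiny squares. These are collected in
small boxes, which are then stacked into the same columns.
\end{itemize}

Section~\ref{sec:overview} sets up the notation. Sections~\ref{sec:large}
and~\ref{sec:tiny} deal with large and tiny squares.
Section~\ref{sec:columns} bounds the density of columns, and
Section~\ref{sec:small} describes where the columns are placed. The parts are put
together in Section~\ref{sec:analysis}.

\subsection{Algorithm Overview}\label{sec:overview}
We scale all lengths by $4$. The container is then $U=[0,4]^2$, and the input has
total area at most $64/9$. For $i=1,\dots,4$, \emph{lane $i$} is the rectangle
$[0,4]\times[i-1,i]$. A square is \emph{large} if its side exceeds $1$,
\emph{small} if its side is in $(0.1,1]$, and \emph{tiny} otherwise. All decimal
constants in this section are exact.

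Let $A$ be the total area of the small and tiny squares received so far,
\emph{including the one that is being processed}, and let
\[
M=64/9-A .
\]
The value $M$ never increases. At every moment it is an upper bound on the total
area of all large squares, past and future.

For $i=2,3,4$, we hold back a section of length $\rho_i(M)$ at the right end of
lane $i$. These lengths are defined in Table~\ref{tab:reserve}. The table also
lists the \emph{slack}
\[
s(M)=M-\tfrac12\bigl(\rho_2(M)+\rho_3(M)+\rho_4(M)\bigr).
\]

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccc|c}
$M$ & $\rho_2$ & $\rho_3$ & $\rho_4$ & $s$\\ \hline
$[0,0.36]$ & $0$ & $0$ & $0$ & $M$\\
$(0.36,1]$ & $0$ & $\sqrt M$ & $0$ & $M-\sqrt M/2$\\
$(1,2]$ & $0$ & $\sqrt M$ & $\sqrt M$ & $M-\sqrt M$\\
$(2,3]$ & $M/2$ & $\sqrt M$ & $\sqrt M$ & $3M/4-\sqrt M$\\
$(3,5]$ & $M/2$ & $2M/3$ & $2M/3$ & $M/12$\\
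$(5,6]$ & $3M/5$ & $2M/3$ & $2M/3$ & $M/30$\\
$(6,64/9]$ & $4$ & $4$ & $4$ & $M-6$
\end{tabular}
\caption{Reserved lengths and slack.}\label{tab:reserve}
\end{table}

The following facts can be read off the table.

\begin{property}\label{prop:slack}
Each $\rho_i$ is nondecreasing. We have $s(M)\ge0$ for all $M$, and $s(M)>0.025$
for $1.05\le M\le6$.
\end{property}

\subsection{Packing Large Squares}\label{sec:large}
Large squares are packed into \emph{stacks} that hang from the top of $U$, side by
side from right to left. A stack is \emph{single} or \emph{double}, according to
whether it has one or two squares. Its width is the largest side in it, and its
depth is the sum of its sides. An incoming large square is handled by the first
rule that applies.
\begin{enumerate}
\item If the last stack is single and the two sides sum to at most $3$, put the
new square directly below the old one. Align their left sides if the new square
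is the smaller one, and their right sides otherwise. Either way, the lower square
touches the left side of the stack.
\item If there is at most one stack, or there are exactly two and both are double,
start a new stack.
\item Put this square, and all later large squares, on the bottom side of $U$,
each in the rightmost position where it overlaps no earlier large square. We call
these \emph{floor squares}.
\end{enumerate}

\begin{lemma}\label{lem:large}
These rules pack every sequence of large squares with total area $m\le64/9$ into
$U$. For $i=2,3,4$, the part of the packing in the interior of lane $i$ lies
within distance $\rho_i(m)$ of the right side of $U$. The interior of lane $1$ is
used only if $m>6$, and only within distance $2m-10.6$ of the right side.
\end{lemma}

\begin{proof}
We denote squares by their sides. We repeatedly use that $k$ squares whose sides
sum to $b$ have total area at least $b^2/k$. In particular, two squares whose
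sides sum to more than $3$ have area more than $9/2$, and any two sides in the
input sum to less than $4$.

\emph{Lanes 3 and 4.} Let $E$ be the total width of the stacks.
\begin{itemize}
\item With one stack, $m>1$ and $E\le\sqrt m$.
\item With two stacks, the first one double, $m>3$ and
$E\le\sqrt{2(m-1)}\le2m/3$.
\item With two stacks, the first one single, $m>9/2$ and $E\le\sqrt{2m}\le2m/3$.
\item With three stacks, the first two are double, so $m>5$ and
$E\le\sqrt{3(m-2)}\le2m/3$.
\end{itemize}
All four square roots are less than $4$. Hence the stacks fit into $U$ and obey
the bounds $\rho_3$ and $\rho_4$. Their depth is at most $3$, so they avoid
lane~$1$.

\emph{Lane 2.} Call a stack \emph{deep} if its depth exceeds $2$. Only deep stacks
enter lane~$2$. A deep stack of width $t$ has area more than $2t>2$, because
either $t>2$, or its area exceeds $t^2+1$. If only deep stacks lie to the right of
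the last deep stack, then lane~$2$ is used within distance $m/2$ of the right
side, as required.

Otherwise there are exactly two stacks, the first is a single square $x$, and the
second is deep. If the second is a single square $y>2$, then $m>5$ and
\[
m-\tfrac53E\ge x\bigl(x-\tfrac53\bigr)+y\bigl(y-\tfrac53\bigr)>-\tfrac23+\tfrac23=0 .
\]
If it is double, then $E>3$ and $m>E^2/2+1>5E/3>5$. In both cases $m>5$ and
$E\le3m/5$, so the bound $\rho_2$ holds.

\emph{Floor squares.} A floor square cannot overlap a square that touches the top
of $U$. Let $y$ be the first floor square, and let $x_1,x_2,\dots$ be the squares
before it, in order of arrival. There are four possibilities for the stacks.
\begin{enumerate}
\item[(a)] \emph{Two single stacks.} We have $x_1+x_2>3$ and $x_2+y>3$, so
$x_1+2x_2+y>6$. The Cauchy--Schwarz inequality gives $m>6$. The square $y$ fits
into the bottom right corner, and $y<\sqrt{m-9/2}<2m-10.6$. If there is a second
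floor square $z$, then $m>7$ and $y+z<\sqrt{2(64/9-9/2)}<2.3<2m-10.6$, and $z$
fits next to $y$. There cannot be a third one.
\item[(b)] \emph{A single stack, then a double stack.} Since $x_1+x_2>3$, we have
$m>6.5$ and $x_3+y<2.3<2m-10.6$. The left side of the lower square $x_3$ has
distance more than $3$ from the right side of $U$. Hence $y$ fits into the corner.
\item[(c)] \emph{A double stack, then a single stack.} Since $x_3+y>3$, we have
$m>6.5$. If $x_1+x_2+y\le4$, then $y$ fits into the corner, and
$y<\sqrt{64/9-3}<2.4<2m-10.6$. Otherwise $x_1+x_2+x_3+2y>7$, and Cauchy--Schwarz
gives $m>7$. Now $y$ fits on the floor immediately to the left of the first stack.
There it reaches distance
$\max\{x_1,x_2\}+y<\sqrt{2(64/9-2)}<3.2<2m-10.6$.
\item[(d)] \emph{Three stacks.} The third stack is double, as otherwise
$m>4+9/2$. Thus $m>7$, and any three sides sum to less than
$\sqrt{3(64/9-4)}<4$. Hence $y$ fits into the corner, and $y<1.1<2m-10.6$.
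\end{enumerate}
In cases (b)--(d) the squares up to $y$ already have area more than $6.5$, so no
further large square can arrive. In all four cases $m>6$, so floor squares obey
the bounds $\rho_i(m)=4$.
\end{proof}

\subsection{Packing Tiny Squares}\label{sec:tiny}
Tiny squares are divided into the classes $(h_{j+1},h_j]$, $j\ge0$, where
\[
h_0=0.1,\quad h_1=0.09,\quad h_2=0.068,\quad h_3=0.06,\quad
h_j=0.045\,(2/3)^{j-4}\ \text{ for } j\ge4 .
\]
Class $0$ uses \emph{square boxes} of side $0.2$, with one square in each
quadrant. Class $j\ge1$ uses \emph{flat boxes} of width $0.18$ and height $h_j$,
in which squares are placed next to each other. Each class has at most one open
box. If a square does not fit into it, this box is closed. Whenever a square finds
no open box, a new one is created for it.

Small squares and boxes are called \emph{pieces}. Each piece $P$ has a height
$h(P)$, a width $w(P)$ and a \emph{value} $v(P)$:
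\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|ccc}
 & height & width & value\\ \hline
small square of side $x$ & $x$ & $\max\{x,0.18\}$ & $x^2$\\
square box & $0.2$ & $0.2$ & $1/32$\\
flat box of class $j$ & $h_j$ & $0.18$ & $h_j/10$
\end{tabular}
\end{center}
Thus narrow squares are padded, and $w(P)=\max\{h(P),0.18\}$ for every piece. Let
$\kappa=0.047$.

\begin{lemma}\label{lem:boxes}
At any time, the total value of all pieces that have appeared is at most
$A+\kappa$.
\end{lemma}

\begin{proof}
We first check that the area in a closed box is at least its value. For classes
$0,1,2,3$, a closed box has at least $4,2,2,3$ squares, respectively, and
\[
4\cdot0.09^2>1/32,\quad 2\cdot0.068^2>0.009,\quad
2\cdot0.06^2>0.0068,\quad 3\cdot0.045^2>0.006 .
\]
For $j\ge4$, the sides in a closed box sum to more than $0.18-h_j$. If $j=4$, the
area exceeds $5\cdot0.03^2=0.0045$ when there are at least five squares, and it
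exceeds $0.135^2/4>0.0045$ when there are at most four. If $j\ge5$, then
$h_j\le0.03$, and the area exceeds $\frac23h_j\cdot0.15=h_j/10$.

An open box of class $j$ contains an area of more than $h_{j+1}^2$. Summed over
all classes, the values of the open boxes therefore exceed their contents by at
most
\[
\frac1{32}+\sum_{j\ge1}\frac{h_j}{10}-\sum_{j\ge1}h_j^2
=0.03125+0.0353-0.019969<\kappa . \qedhere
\]
\end{proof}

\subsection{Column Packing}\label{sec:columns}
A \emph{column} is a nonempty set of pieces that are placed on top of each other
within one lane, with their left sides aligned. Its \emph{width} $t$ is the
largest width of a piece in it, and its \emph{gap} $g$ is $1$ minus the sum of the
heights. Its \emph{deficit} is $t/2$ minus the total value of its pieces. A piece
$P$ \emph{fits} the column if $h(P)\le g$ and $w(P)\le t$.

Columns $C_1,\dots,C_n$ with gaps $g_1,\dots,g_n$ form a \emph{First Fit sequence}
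if
\begin{enumerate}
\item[(F1)] for $i<n$, some piece of $C_{i+1}$ has height more than $g_i$, and
\item[(F2)] for $i<j$, no piece of $C_j$ fits $C_i$.
\end{enumerate}

\paragraph{Notation.}
A column is \emph{exceptional} if its width and its gap both exceed $0.24$ and it
contains a piece of height less than $0.21$. Every piece of height at most $0.24$
fits such a column. By (F2), a First Fit sequence has at most one exceptional
column. We set $X=0.01125$ if it has one, and $X=0$ otherwise. We also use the
nondecreasing functions
\[
\varphi(y)=\frac{\max\{y,0.1\}}{10},\qquad
f(y)=\begin{cases}
\varphi(y) & \text{if } y\le1/2,\\
\varphi(y)+\min\{0.0225,\ 0.3\,(y-1/2)\} & \text{if } y>1/2 .
\end{cases}
\]

\begin{lemma}\label{lem:columns}
Let $C_1,\dots,C_n$ be a First Fit sequence with total deficit $D$, in which all
pieces have height at least $\mu\ge0$.
\begin{enumerate}
\item[(a)] If $y\ge\mu$, and $y\ge g_n$ in case $n\ge1$, then
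$D\le f(y)-\varphi(\mu)+X$.
\item[(b)] If $1/4\le\mu\le1/2$, then $D\le\mu/2-\mu^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are trivial for $n=0$, so let $n\ge1$.

(a) For a piece $P$, put
\[
e(P)=v(P)-h(P)/10\ge0,\qquad \sigma(P)=e(P)+0.1-w(P)/2 .
\]
The definitions give the following values.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|ccc}
 & $e$ & $\sigma$ & $\varphi(h)-\sigma$\\ \hline
flat box & $0$ & $0.01$ & $0$\\
square box & $0.01125$ & $0.01125$ & $0.00875$\\
square, $0.1<x\le0.18$ & $x(x-0.1)$ & $x(x-0.1)+0.01$ & $-(x-0.1)^2$\\
square, $x>0.18$ & $x(x-0.1)$ & $(x-0.3)^2+0.01$ & $(x-0.2)(0.5-x)$
\end{tabular}
\end{center}
In particular, $\sigma\ge0.01$ and $\varphi(h)-\sigma\le0.0225$ for all pieces,
and $e\ge0.01125$ for all pieces of width more than $0.18$.

Set $g_0=\mu$, let $d_i$ be the deficit of $C_i$, and let
$\eta_i=d_i-\varphi(g_i)+\varphi(g_{i-1})$. Then
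\begin{equation}\label{eq:telescope}
D=\varphi(g_n)-\varphi(\mu)+\sum_{i=1}^n\eta_i .
\end{equation}
Fix $i$ and write $\gamma=g_{i-1}$. Let $W$ be a highest piece of $C_i$, which is
also a widest one, and let $x=h(W)$. Let $e'$ be the sum of $e(P)$ over the other
pieces of $C_i$. By (F1) and (F2), or by the definition of $g_0$ if $i=1$, we have
$x\ge\gamma$, and
\begin{equation}\label{eq:others}
\text{each piece of $C_i$ has height at least $\gamma$ or width more than $0.18$.}
\end{equation}
The value of $C_i$ is $(1-g_i)/10+e(W)+e'$. Hence $d_i=g_i/10-\sigma(W)-e'$, and
\begin{equation}\label{eq:eta}
\eta_i\le\varphi(\gamma)-\sigma(W)-e'\le\varphi(x)-\sigma(W)-e' .
\end{equation}
Suppose that $\eta_i>0$. Then $\gamma>0.1$, and $W$ is a square box or a square
with $0.2<x<0.5$. We distinguish three cases.

\begin{enumerate}
\item \emph{$C_i$ has at least two pieces and $\gamma\le0.2$.}
By~\eqref{eq:others}, a piece other than $W$ has $e\ge(\gamma-0.1)/10$. Thus
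$\sigma(W)+e'\ge\gamma/10$, which contradicts $\eta_i>0$.

\item \emph{$C_i$ has at least two pieces and $\gamma>0.2$.}
Now $W$ is a square, and by~\eqref{eq:others} every other piece has
$e\ge0.01125$. By~\eqref{eq:eta},
\[
e'<(x-0.2)(0.5-x)\le0.0225 .
\]
So there is exactly one other piece, and its height is less than $0.21$. Moreover,
$(x-0.2)(0.5-x)>0.01125$ implies $0.24<x<0.46$, and therefore $g_i>0.33$. Thus
$C_i$ is the exceptional column, and $\eta_i\le0.0225-0.01125=X$.

\item \emph{$C_i$ consists of $W$ alone.}
Then $g_i=1-x>1/2$. If $i<n$, the highest piece of $C_{i+1}$ is a square of side
more than $1-x$. As $\sigma$ increases with the side in this range, the first
inequality in~\eqref{eq:eta} yields
\[
\eta_{i+1}\le\frac{1-x}{10}-(0.7-x)^2-0.01=-(0.8-x)(0.5-x).
\]
Comparing with the last column of the table, we get $\eta_i+\eta_{i+1}\le0$. If
$i=n$, the table gives
$\eta_n\le\min\{0.0225,\,0.3\,(0.5-x)\}=f(g_n)-\varphi(g_n)$.
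\end{enumerate}
Hence $\sum_i\eta_i\le X+f(g_n)-\varphi(g_n)$, and the claim follows
from~\eqref{eq:telescope}.

(b) All pieces are squares of side at least $1/4$. A column of width $t$ with at
least two pieces has value at least $t^2+1/16\ge t/2$. A positive deficit can
therefore only come from a lone square of side $x<1/2$, and it equals $x(1/2-x)$.
The next column, if there is one, contains a square of side more than $1-x$. Its
deficit is at most $-(1-x)(1/2-x)$, so the two deficits have a negative sum. This
leaves only the last column, for which $x(1/2-x)\le\mu(1/2-\mu)$.
\end{proof}

\subsection{Packing Small Squares and Boxes}\label{sec:small}
A piece is placed as soon as it appears. The columns in each lane stand side by
side, starting at the left side of $U$. Their total width may not exceed the
\emph{limit} $c_i$ of the lane, where $c_1=4$ and $c_i=4-\rho_i(M)$ for $i=2,3,4$.
The \emph{room} of a lane is its limit minus the total width of its columns.

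We run two instances of the following subroutine. The \emph{lower instance} owns
lane~$1$, and the \emph{upper instance} owns lanes $2$, $3$ and $4$. Each instance
keeps one list of columns, in order of creation. The last column of the list is
\emph{active}. An instance treats a piece $P$ as follows; if several lanes
qualify, it takes the lowest one.
\begin{enumerate}
\item If $P$ fits a column of the list other than the active one, put it into the
first such column.
\item Otherwise, suppose there is an active column with gap at least $h(P)$. Put
$P$ into it, widening the column if necessary, unless this would violate the
limit. In that case, make $P$ a \emph{solo column} in a lane with room at least
$w(P)$. Solo columns do not enter the list and receive no further pieces.
\item Otherwise, start a new active column with $P$. For this, the lower instance
requires room at least $w(P)$, and the upper instance requires a lane with room at
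least $\max\{w(P),1/2\}$.
\end{enumerate}
If the lane needed in Step~2 or Step~3 does not exist, the instance
\emph{rejects} $P$ and remains unchanged.

Every piece is offered to the lower instance first, and to the upper instance only
if it is rejected there. If both reject it, we try one more position.

\paragraph{The Spare Position.}
Suppose that $P$ is a square of side $r\in(0.6,0.9)$, that $M<1.05$, and that this
rule has not been applied before. Then put $P$ at $[4-r,4]\times[2,2+r]$, and from
now on use the limit $c_3=4-\max\{\rho_3(M),r\}$. If these conditions are not met,
the algorithm \emph{fails}.

\medskip
Before such a square arrives, we have $M\ge r^2>0.36$, and so
$\rho_3(M)\ge\rho_3(r^2)=r$. Therefore no column occupies the spare position, and
no limit ever decreases.

A solo column is never placed in the lane of the active column, since that lane
has too little room. Thus the active column is always the last one in its lane and
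can be widened without overlap, and only the upper instance has solo columns. An
active column of the upper instance can always be widened to $1/2$. So a solo
column is a square of side more than $1/2$, and its deficit is negative.

Finally, each list is a First Fit sequence at all times. Indeed, (F1) and (F2)
hold for a piece when it is placed, gaps only shrink, and only the active column
changes its width.

When an instance rejects a piece, we call its columns \emph{relevant}, with one
exception: if the rejection occurs in Step~2, the active column is not relevant.

\begin{lemma}\label{lem:reject}
Suppose that an instance rejects a piece of height $y$.
\begin{enumerate}
\item[(a)] In each lane $i$ of the instance, the relevant columns have total width
more than $c_i-\max\{y,0.18\}$ if $i=1$, and more than $c_i-\max\{y,1/2\}$ if
$i\ge2$.
\item[(b)] The relevant columns of the list form a First Fit sequence that is
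empty or has last gap less than $y$. If it contains an exceptional column, then
$y>0.24$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a rejection in Step~3, part (a) and the bound on the gap are immediate. For a
rejection in Step~2, the piece is wider than the active column, so its width is
$y$. The active column starts less than $y$ before its limit, and all other lanes
of the instance have room less than $y$. This gives (a). All pieces in the active
column have height less than $y$, so by (F1) the preceding gap is less than $y$.

A piece of height at most $0.24$ would have been accepted in Step~1 or Step~2 if
the list had an exceptional column.
\end{proof}

\subsection{Combined Analysis}\label{sec:analysis}
We can now prove the main result.

\begin{theorem}\label{thm:main}
Every sequence of squares with total area at most $4/9$ can be packed online into
the unit square.
\end{theorem}

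We first show that the two parts of the algorithm do not interfere. Apply
Lemma~\ref{lem:columns}(a) with $\mu=0$ and $y=1$ to the lower instance. Together
with Lemma~\ref{lem:boxes}, this bounds the total width $\ell_1$ of the columns in
lane~$1$ by
\begin{equation}\label{eq:lane1length}
\ell_1\le2\,(A+\kappa+0.1225-0.01+0.01125)<2A+0.35 .
\end{equation}

\begin{lemma}\label{lem:disjoint}
No piece overlaps a large square.
\end{lemma}

\begin{proof}
Fix a moment, and let $m$ be the area of the large squares received so far. We
have $m\le M$. For $i\ge2$, the columns in lane $i$ have total width at most
$4-\rho_i(M)\le4-\rho_i(m)$. By~\eqref{eq:lane1length},
\[
\ell_1<2\,(64/9-m)+0.35<4-(2m-10.6).
\]
Hence Lemma~\ref{lem:large} shows that no column overlaps a large square. If the
spare position is in use, then $m<1.05$. In that case there is at most one large
square, and it lies above height $4-\sqrt{1.05}>2.9$. The square in the spare
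position lies below height $2.9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:large} and~\ref{lem:disjoint}, it remains to show that the
algorithm never fails. Suppose that both instances reject a piece $P$ of height
$r$. We prove that the conditions for the spare position are met.

As the lower instance rejects $P$, we have $\ell_1>3$.
By~\eqref{eq:lane1length}, this gives $A>1.3$, and hence $M<6$.

Let $\mu\le r$ be the least height of a piece that the lower instance has rejected
so far. All pieces of the upper instance have height at least $\mu$. Write
$\omega=\max\{\mu,0.18\}$. We apply Lemmas~\ref{lem:reject}
and~\ref{lem:columns}(a) to the lower instance at a moment when it rejected a piece
of height $\mu$, using $0$ as the lower bound on the heights. Let $X_1$ be the
corresponding value of $X$. Since pieces are never removed, the present total
value $V_1$ in lane~$1$ satisfies
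\begin{equation}\label{eq:V1}
V_1\ge2-\omega/2-f(\mu)+0.01-X_1 .
\end{equation}

Next, consider the rejection of $P$ by the upper instance. Let $D$ be the total
deficit of its relevant columns, including the solo columns. By
Lemma~\ref{lem:reject}(a), the total value $V_2$ in this instance satisfies
\begin{equation}\label{eq:V2}
V_2\ge\tfrac12(c_2+c_3+c_4)-\tfrac32\max\{r,1/2\}-D .
\end{equation}
We collect the losses in
\[
L=\omega/2+f(\mu)-0.01+X_1+\tfrac32\max\{r,1/2\}+D-v(P)+\kappa .
\]
If the spare position is unused, then $\frac12(c_2+c_3+c_4)=6-M+s(M)$, and
Lemma~\ref{lem:boxes} gives
\[
A\ge V_1+V_2+v(P)-\kappa\ge8-M+s(M)-L .
\]
If the spare position holds a square of side $r'>0.6$, then $c_3$ is reduced by at
most $r'$, while this square contributes a further value of $r'^2$. The bound on
$A$ then improves by at least $r'^2-r'/2>0.06$. As $A+M=64/9$, we obtain
\begin{equation}\label{eq:loss}
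L\ge\tfrac89+s(M),\qquad\text{and}\qquad
L>\tfrac89+0.06\ \text{ if the spare position is in use.}
\end{equation}

We now bound $L$ from above. Solo columns have negative deficit, so
Lemma~\ref{lem:columns}(a) gives $D\le f(r)-\varphi(\mu)+X_2$, where $X_2$ is the
value of $X$ for the relevant part of the upper list. If $X_1>0$, then $\mu>0.24$
by Lemma~\ref{lem:reject}(b), and the upper list has no exceptional column. Thus
$X_1+X_2\le0.01125$. For $\mu\le1/2$ we have $f(\mu)=\varphi(\mu)$, and so
\begin{equation}\label{eq:smallmu}
L\le\omega/2+f(r)-v(P)+\tfrac32\max\{r,1/2\}+(X_1+X_2-0.01)+\kappa .
\end{equation}
There are five cases.

\begin{enumerate}
\item \emph{$r\le1/2$.}\\
Here $\omega\le w(P)$. If $P$ is not a flat box, then
$w(P)/2+f(r)-v(P)=0.1-\sigma(P)\le0.09$, with $\sigma$ as in the proof of
Lemma~\ref{lem:columns}. By~\eqref{eq:smallmu},
\[
L\le0.09+0.75+0.00125+0.047=0.88825<8/9 .
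\]
If $P$ is a flat box, then $w(P)/2+f(r)=0.1$, and $X_1=X_2=0$ by
Lemma~\ref{lem:reject}(b). Hence $L\le0.1+0.75-0.01+0.047<8/9$. Both bounds
contradict~\eqref{eq:loss}.

In the remaining cases $r>1/2$, so $P$ is a square and $v(P)=r^2$.

\item \emph{$r>1/2$ and $\mu<1/4$.}\\
We have $f(r)\le0.1225$ and $\frac32r-r^2\le0.5625$. By~\eqref{eq:smallmu},
\[
L\le0.125+0.1225+0.5625+0.00125+0.047<8/9,
\]
which again contradicts~\eqref{eq:loss}.

\item \emph{$r>1/2$ and $1/4\le\mu\le1/2$.}\\
By Lemma~\ref{lem:columns}(b), $\omega/2+f(\mu)+D\le1.1\mu-\mu^2\le0.3$. Therefore
\begin{equation}\label{eq:final}
L\le0.34825+\tfrac32r-r^2 .
\end{equation}

\item \emph{$\mu>1/2$, and the upper instance has at least two columns.}\\
Each of its columns is one square of side at least $\mu$. All gaps are less than
$r$, so $P$ is rejected in Step~3 and all columns are relevant. Their total width
exceeds $1$, which gives $D\le-(\mu-1/2)$. Since
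$\omega/2+f(\mu)\le0.3+0.9\,(\mu-1/2)$, inequality~\eqref{eq:final} holds here as
well.

\item \emph{$\mu>1/2$, and the upper instance has at most one column.}\\
Again $P$ is rejected in Step~3, so lane~$2$ has room less than $r$.
By~\eqref{eq:V1}, we have $V_1-\kappa\ge1.929-0.6\mu$.
\begin{enumerate}
\item \emph{$M\le5$.} Then $c_2\ge4-M/2>1$. So lane~$2$ contains a square of side
$x\ge\mu$, and $x+r>4-M/2$. With $z=(x+r)/2\in[\mu,1]$ we get
\[
A+M>(1.929-0.6z+2z^2)+(8-4z)\ge7.329>64/9,
\]
because the middle expression is decreasing for $z\le1$. This is impossible.
\item \emph{$M>5$.} Then $A<19/9<2.12$. If lane~$2$ is not empty, then
$A\ge1.929-0.6\mu+2\mu^2>2.129$. If it is empty, then $A\ge1.929-0.6r+r^2>1.87$.
This implies $M<5.25$ and $r>c_2=4-3M/5>0.85$, so the same bound yields $A>2.14$.
Both alternatives are impossible.
\end{enumerate}
\end{enumerate}

Only Cases 3 and 4 can occur, so $P$ is a square and~\eqref{eq:final} holds. From
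$L\ge8/9$ we get $\frac32r-r^2>0.54$, that is, $0.6<r<0.9$. Furthermore,
\[
L\le0.34825+0.5625<8/9+0.022 .
\]
By~\eqref{eq:loss}, the spare position is unused and $s(M)<0.022$. Since $M<6$,
Property~\ref{prop:slack} gives $M<1.05$. Thus $P$ is put into the spare position,
and the algorithm does not fail.
\end{proof}

\section{Packing into a Dynamic Container}
We turn to sequences of unknown total area. Squares are now placed in the plane,
and the \emph{density} of a packing is its total area divided by the area of its
smallest axis-parallel enclosing square. In this setting we need neither size
classes nor shelves.

\subsection{A Lower Bound on the Density}
The \emph{Diagonal Algorithm} maintains a free region $F$, which initially is the
quadrant $[0,\infty)^2$. It treats a square of side $a$ as follows.
\begin{enumerate}
\item Choose a point $(p,q)\in F$ that minimizes $p+q$.
\item Place the square at $[p,p+a]\times[q,q+a]$.
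\item Remove $[0,p+a)\times[0,q+a)$ from $F$.
\end{enumerate}
The set $F$ is closed and nonempty, so the minimum exists. With any point, $F$
contains all points above and to the right of it. Hence the new square lies in
$F$, and it overlaps no earlier square.

\begin{theorem}\label{thm:dynamic}
After each step, the packing of the Diagonal Algorithm has density at least $1/5$.
\end{theorem}

\begin{proof}
Consider one step. By the choice of $(p,q)$, every point $(x,y)$ that is removed
from $F$ satisfies
\[
x+y\ge p+q,\qquad x<p+a,\qquad y<q+a .
\]
These inequalities describe a right triangle with legs of length $2a$ and area
$2a^2$. So each square removes at most twice its own area from $F$.

Let $S$ be the total area of the squares before this step. All points of the
quadrant with $x+y<p+q$ have already been removed. Therefore $(p+q)^2/2\le2S$, and
by the Cauchy--Schwarz inequality,
\[
\max\{p,q\}+a\le2\sqrt S+a\le\sqrt{5\,(S+a^2)} .
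\]
By induction, all squares placed so far lie in
$\bigl[0,\sqrt{5(S+a^2)}\,\bigr]^2$. The area of this square is five times their
total area.
\end{proof}

\subsection{Minimizing Container Size}
No container is smaller than the total area of the squares in it. Thus
Theorem~\ref{thm:dynamic} also compares the algorithm with an optimal offline
packing.

\begin{corollary}
The Diagonal Algorithm is $5$-competitive for the area of the enclosing square,
and $\sqrt5$-competitive for its edge length.
\end{corollary}

\section{Conclusion}
The online critical density of squares in a square lies between $4/9$ and $1/2$.
Its exact value is still open, and tuning our algorithm cannot close the gap. A
lane of height $1/4$ in the unit square holds only seven axis-parallel squares of
side $1/8+\varepsilon$. Hence no algorithm that confines such squares to four fixed
lanes can guarantee more than $29/64=0.453\ldots$. To get beyond this value, the
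lanes would have to adapt to the input, as the columns do here.

For the dynamic container, there is still a wide gap between our density of $1/5$
and the upper bound of $3/7$ from~\cite{fh}. On very small squares, the Diagonal
Algorithm fills only a triangular half of its container. It would be interesting
to find an equally simple rule that also makes use of the other half.

\end{document}
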